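\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\def\pf{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Global weak solutions of the heat flow of fractional harmonic maps to generic targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the gradient flow $\partial_tu+(-\Delta)^su\perp T_uN$ for maps from $\R^m$ into a closed submanifold $N\subset\R^\ell$, where $0<s<1$ and $m>2s$. In this range, global weak solutions with large data have been known for homogeneous targets. We construct them, for every initial map of finite energy, whenever no geodesic of $N$ has constant curvature in $\R^\ell$. This condition is open and dense, and every closed Riemannian manifold has isometric embeddings that satisfy it. We also prove existence when $N$ is an arbitrary closed curve. The solutions have a square integrable time derivative, attain their initial data strongly, and satisfy the energy inequality up to an arbitrarily small error.
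\end{abstract}

\tableofcontents

\section{Introduction}

Global existence of weak solutions is one of the first questions about a geometric flow that can form singularities. The model case is the harmonic map heat flow into a closed manifold $N\subset\R^\ell$,
\[
\partial_tu-\Delta u\perp T_uN,
\]
introduced by Eells and Sampson \cite{ES}. Two methods produce global weak solutions in all dimensions. For a sphere, Chen \cite{Chen} wrote the equation as a system of conservation laws, which survive weak limits. For a general target, Chen-Struwe \cite{CS} obtained compactness from a parabolic monotonicity formula.

Since the work of Da Lio-Rivi\`ere \cite{DR}, much attention has been paid to critical points of the fractional Dirichlet energy, see for example Millot-Sire \cite{MS} and Millot-Pegon-Schikorra \cite{MPS}. For $0<s<1$, the $L^2$-gradient flow of this energy is
\begin{equation}\label{flow}
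\begin{cases}
\partial_tu+(-\Delta)^su\perp T_uN&\text{in }\R^m\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^m.
\end{cases}
\end{equation}
In the critical case of maps from the circle with $s=1/2$, Wettstein \cite{W1,W2} and Struwe \cite{Struwe} constructed global weak solutions for every closed target. Much less is known in the supercritical range $m>2s$, which contains all dimensions $m\ge2$. For small data and spherical targets we refer to Melcher-Sakellaris \cite{MSa} and Koch-Melcher \cite{KM}. For large data, Pu-Guo \cite{PG} treated spheres, and Schikorra-Sire-Wang \cite{SSW} treated spheres and equivariantly embedded homogeneous manifolds, by means of conservation laws. The method of Chen-Struwe is not available: Hyder-Segatti-Sire-Wang \cite{HSSW} point out that \eqref{flow} lacks a monotonicity formula, and for this reason they study the different flow $(\partial_t-\Delta)^su\perp T_uN$. To our knowledge, the existence problem for \eqref{flow} with large data and a non-homogeneous target has remained open for all $m>2s$. In this paper, we solve it for generic targets and for all closed curves.

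To state the results, we fix some notation. Throughout the paper, $0<s<1$, $m>2s$, and $N\subset\R^\ell$ is a smooth compact submanifold without boundary, of dimension $k\ge1$. Let $L=(-\Delta)^s$, with kernel $K(z)=c_{m,s}|z|^{-m-2s}$, and set
\begin{gather*}
\E(u,v)=\frac12\iint\big(u(x)-u(y)\big)\cdot\big(v(x)-v(y)\big)K(x-y)\,dxdy,\qquad [u]^2=\E(u,u),\\
E(u)=\frac12[u]^2,\qquad \Gamma(u)(x)=\int|u(x)-u(y)|^2K(x-y)\,dy.
\end{gather*}
We write $\HH$ for the space of bounded maps on $\R^m$ with $[u]<\infty$, and $\HH(N)$ for those with values in $N$. The $H^s$-distance is given by $\|u-v\|_{H^s}^2=\|u-v\|_{L^2}^2+[u-v]^2$. An $N$-valued map $u(x,t)$ is in the {\em energy class} if $\sup_tE(u(t))<\infty$, $\partial_tu\in L^2_{x,t}$, and $u(t)-u(0)$ is continuous in $L^2(\R^m)$. For such a map we put
\[
\F_u(t)=E(u(t))+\int_0^t\!\!\int_{\R^m}|\partial_tu|^2.
\]

\begin{definition}\label{weak}
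A map $u:\R^m\times[0,\infty)\to N$ in the energy class is a {\em global weak solution} of \eqref{flow} if $u(0)=u_0$ and
\[
\iint\partial_tu\cdot\psi\,dxdt+\int\E(u,\psi)\,dt=0
\]
for every bounded $\psi$ with compact support in $\R^m\times(0,\infty)$ such that $\int[\psi]^2dt<\infty$ and $\psi\in T_uN$ almost everywhere.
\end{definition}

Our hypothesis on the target is
\begin{equation}\label{G}
\text{there is no unit speed geodesic }\gamma:\R\to N\subset\R^\ell\text{ for which }|\gamma''|\text{ is constant.}\tag{G}
\end{equation}
The main result reads as follows.

\begin{theorem}\label{main}
Suppose that $N$ satisfies \eqref{G}. For every $u_0\in\HH(N)$ and every $\ve>0$, there are infinitely many global weak solutions $u$ of \eqref{flow} such that
\begin{equation}\label{energy}
\F_u(t)\le E(u_0)+\ve\ \text{ for all }t\ge0,\qquad\lim_{t\to0}\|u(t)-u_0\|_{H^s}=0.
\end{equation}
\end{theorem}

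The energy $E$, and with it the flow, depends on the embedding of $N$. The next theorem shows that \eqref{G} is generic, and that it puts no restriction on the intrinsic geometry of the target.

\begin{theorem}\label{generic}
\begin{enumerate}
\item[(i)] The embeddings of a closed manifold into $\R^\ell$ that satisfy \eqref{G} form an open and dense subset of all embeddings, in the $C^\infty$ topology.
\item[(ii)] Every isometric embedding of a closed Riemannian manifold into $\R^\ell\subset\R^{2\ell}$ is a $C^\infty$ limit of isometric embeddings into $\R^{2\ell}$ that satisfy \eqref{G}.
\item[(iii)] Every ellipsoid with pairwise distinct semi-axes satisfies \eqref{G}.
\end{enumerate}
\end{theorem}

For one-dimensional targets, which arise in the Plateau problem \cite{Struwe}, no hypothesis is needed.

\begin{theorem}\label{curves}
Let $N\subset\R^\ell$ be any connected, smoothly embedded closed curve. For every $u_0\in\HH(N)$ and $\ve>0$, there is a global weak solution of \eqref{flow} that satisfies \eqref{energy}.
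\end{theorem}

Two questions are left open. The first is existence for non-homogeneous targets of dimension $k\ge2$ that violate \eqref{G}, such as surfaces of revolution in $\R^3$. The second is whether one can take $\ve=0$ in \eqref{energy}; see Corollary \ref{late} for a partial answer. We also make no claim of partial regularity.

Let us describe the mechanism. For a tangent vector field $Z$ on $N$ and a scalar test function $\phi$, we have
\begin{align}\label{split}
\E\big(u,\phi Z(u)\big)&=\frac12\iint\big(u(x)-u(y)\big)\cdot Z(u(y))\,\big(\phi(x)-\phi(y)\big)K(x-y)\nonumber\\
&\quad+\frac12\iint\phi(x)\big(u(x)-u(y)\big)\cdot\big(Z(u(x))-Z(u(y))\big)K(x-y).
\end{align}
The first integral is weakly continuous. The second vanishes if $Z$ generates rigid motions, and this is why homogeneous targets can be treated. We use the second integral to absorb errors. Along a unit speed geodesic,
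\[
\big(\gamma(t)-\gamma(t')\big)\cdot\big(\gamma'(t)-\gamma'(t')\big)=-\frac1{24}\big(|\gamma''|^2\big)'(t)\,(t-t')^4+O(|t-t'|^5).
\]
Suppose that a map solves \eqref{flow} up to an error $f\in L^1$. We insert many tiny bumps, which run along geodesics in the direction of $f$. They move the error onto the bumps, and the quartic term changes its total mass. Under \eqref{G}, the heights of the bumps can be chosen so that a weighted $L^1$-norm of the error decreases by a fixed factor. The energy spent is proportional to the error, so the iteration converges strongly.

The size and spacing of the bumps are those that produce the ``strange term'' of Cioranescu-Murat \cite{CM}; see Caffarelli-Mellet \cite{CaM} for the fractional Laplacian, and Frehse \cite{Frehse} for the related loss of compactness in systems of quadratic growth. Removing an error by successive perturbations is the method of Nash \cite{Nash} and De Lellis-Sz\'ekelyhidi \cite{DS}, which Wiedemann \cite{Wie} used to prove existence for the Euler equations. For harmonic maps, an infinite sequence of concentrated insertions appears in Rivi\`ere \cite{Riv}.

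\subsection*{Organization of the Paper}
In Section 2, we analyze one bump and construct the weighted norm. In Section 3, we construct flows with a small error and an almost sharp energy inequality, for an arbitrary target. In Section 4, we insert the bumps and prove a decay lemma for the error. Theorems \ref{main} and \ref{curves} are proved in Section 5, and Theorem \ref{generic} in Section 6. Section 7 (Appendix) contains the chain rule and the estimates on potentials.

\section{Structure of the nonlinearity along geodesics}

In this section, we compute the error produced by a single bump. Fix $\delta_N>0$ and $\Pi\in C_0^\infty(\R^\ell,\R^\ell)$ that agrees with the nearest point projection on the $\delta_N$-neighborhood of $N$. For $p\in N$, $P(p)=D\Pi(p)$ is the orthogonal projection onto $T_pN$. For a smooth map $\Phi$ and a bounded map $U$, set
\[
R_\Phi(U)(x)=\int\Big(\Phi(U(x))-\Phi(U(y))-D\Phi(U(x))\big(U(x)-U(y)\big)\Big)K(x-y)\,dy.
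\]
Then $|R_\Phi(U)|\le C\Gamma(U)$, and Lemma \ref{chainlem} gives the chain rule
\begin{equation}\label{chain}
(\partial_t+L)\Phi(U)=D\Phi(U)(\partial_t+L)U+R_\Phi(U).
\end{equation}
Write $R=R_\Pi$. If $u$ has values in $N$, the integrand of $R(u)$ is $(\mathrm{Id}-P(u(x)))(u(x)-u(y))K(x-y)$, so $R(u)\perp T_uN$. We define the {\em residual} of $u$ by
\[
f[u]=(\partial_t+L)u-R(u).
\]
By Lemma \ref{chainlem}, a map in the energy class with $f[u]=0$ is a weak solution. If $f[u]\in L^1_{\rm loc}$, then \eqref{chain} with $\Phi=\Pi$ shows that $f[u]=P(u)(\partial_t+L)u$ is tangent to $N$.

Fix $0<\beta<\min\{2s,m-2s\}$. Let $\varphi$ be the multiple of $(1+|x|^2)^{-(m+\beta)/2}$ with $\int\varphi=1$, and let $h=L^{-1}\varphi$ be its Riesz potential. By Lemma \ref{profile}, $h$ is smooth, positive and bounded, and
\begin{equation}\label{hprop}
\Gamma(h)\le C\varphi,\qquad A:=[h]^2=\int h\varphi\in(0,\infty).
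\end{equation}
For $p\in N$ and $\xi\in\R^\ell$ with $|\xi|\le1$, define a geodesic and a bump by
\[
\gamma_{p,\xi}(t)=\exp_p\big(tP(p)\xi\big),\qquad\omega_{p,\xi}=\gamma_{p,\xi}\circ h.
\]
The chain rule gives
\begin{equation}\label{Lomega}
L\omega_{p,\xi}=\gamma_{p,\xi}'(h)\varphi+R_{\gamma_{p,\xi}}(h).
\end{equation}
Let $SN$ be the unit tangent bundle and $G_t$ the geodesic flow. For a function $g$ on $SN$, write $\dot g=\frac{d}{dt}\big|_{t=0}g\circ G_t$.

\begin{definition}\label{costdef}
A function $c:N\times\R^\ell\to[0,\infty)$ is a {\em contracting cost} if the following hold.
\begin{enumerate}
\item[(a)] Each $c(p,\cdot)$ is convex and positively homogeneous of degree one, $c(p,F)=c(p,P(p)F)$, and
\[
\tfrac12|P(p)F|\le c(p,F)\le2|P(p)F|,\qquad|c(p,F)-c(p',F)|\le C|p-p'||F|.
\]
\item[(b)] Put $\mathfrak c(p,\xi,y)=c\big(\omega_{p,\xi}(y),L\omega_{p,\xi}(y)\big)$ and $\CC(p,\xi)=\int\mathfrak c(p,\xi,y)\,dy$. There are $\kappa\in(0,1)$ and a continuous function $d:SN\to(0,1]$ such that
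\begin{equation}\label{contract}
\CC\big(p,d(p,e)e\big)\le(1-\kappa)\,c\big(p,d(p,e)e\big),\qquad\forall(p,e)\in SN.
\end{equation}
\end{enumerate}
\end{definition}
By (a), \eqref{hprop} and \eqref{Lomega}, for $|\xi|,|\xi'|\le1$ we have
\begin{equation}\label{clip}
\mathfrak c(p,\xi,y)\le C|\xi|\varphi(y),\qquad|\mathfrak c(p,\xi,y)-\mathfrak c(p',\xi',y)|\le C\big(|p-p'|+|\xi-\xi'|\big)\varphi(y).
\end{equation}

For $(p,e)\in SN$ and $n\ge1$, set $Q_n(p,e)=|\gamma_{p,e}^{(n)}(0)|^2$. Theorem \ref{main} uses only the case $n=2$ of the next two statements.

\begin{lemma}\label{expansion}
Let $n\ge2$. Suppose that either $n=2$, or $\dim N=1$ and $Q_1,\dots,Q_{n-1}$ are constant. For $(p,e)\in SN$ and small $d>0$, let $\gamma=\gamma_{p,e}$, $\omega=\omega_{p,de}=\gamma(dh)$ and $\tau=P(\omega)L\omega$. Then, uniformly in $(p,e)$ and $x$,
\begin{equation}\label{tau}
\tau=d\varphi\,\big(\gamma'(dh)+O(d^2)\big),\qquad\int|\tau|=d-Bd^{2n}\dot Q_n(p,e)+O(d^{2n+1}),
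\end{equation}
where $B=\frac{(-1)^n}{2(2n)!}\iint|h(x)-h(y)|^{2n}K(x-y)\ne0$.
\end{lemma}
\pf Write $t=dh(x)$ and $t'=dh(y)$. By \eqref{Lomega},
\[
\tau(x)=d\varphi(x)\gamma'(t)+\int P(\gamma(t))\big(\gamma(t)-\gamma(t')-\gamma'(t)(t-t')\big)K(x-y)\,dy.
\]
Since $\gamma''$ is normal to $N$, the integrand is $O(|t-t'|^3)K$. By \eqref{hprop}, the integral is $O(d^3)\varphi(x)$. This proves the first formula. It follows that $|\tau|=\tau\cdot\gamma'(t)+O(d^5)\varphi$, and that $|\tau|=\tau\cdot\gamma'(t)$ if $\dim N=1$. So it remains to integrate $\tau\cdot\gamma'(t)$. The resulting double integral converges absolutely, and symmetrizing in $x,y$ gives
\begin{equation}\label{sym}
\int\tau\cdot\gamma'(t)\,dx=d+\frac12\iint\big(\gamma'(t)-\gamma'(t')\big)\cdot\big(\gamma(t)-\gamma(t')\big)K(x-y)\,dxdy.
\end{equation}

Consider the products $\gamma^{(a)}\cdot\gamma^{(b)}$ with $a,b\ge1$. If those with $a+b=j$ are constant, differentiation shows that those with $a+b=j+1$ agree up to alternating signs. They therefore vanish if $j+1$ is odd, and equal $(-1)^{i-a}|\gamma^{(i)}|^2$ if $j+1=2i$. By induction, the products are constant for $a+b<2n$ and equal $(-1)^{n-a}|\gamma^{(n)}|^2$ for $a+b=2n$. Taylor's formula now yields
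\[
|\gamma(t+z)-\gamma(t)|^2=\pi(z)+\frac{2(-1)^{n-1}}{(2n)!}|\gamma^{(n)}(t)|^2z^{2n}+z^{2n+1}\varrho(t,z),
\]
where $\pi$ is a polynomial independent of $t$, and $\varrho$ is smooth. Differentiating in $t$ and setting $z=t'-t$, we obtain
\[
\big(\gamma'(t)-\gamma'(t')\big)\cdot\big(\gamma(t)-\gamma(t')\big)=\Big(\frac{(-1)^{n-1}}{(2n)!}\dot Q_n(p,e)+O(d)\Big)(t-t')^{2n}.
\]
Substituting this into \eqref{sym} proves the second formula. \qed

Thus a bump decreases the mass of the error where $B\dot Q_n>0$, and increases it where $B\dot Q_n<0$. We take taller bumps in the first region and shorter ones in the second. A weight turns the average gain into a gain at every step.

\begin{proposition}\label{cost}
In the setting of Lemma \ref{expansion}, suppose that $Q=Q_n$ is not constant on any orbit of the geodesic flow. Then $N$ has a contracting cost. In particular, this holds under \eqref{G}.
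\end{proposition}
\pf If $\dot Q$ vanished on a forward orbit, it would vanish on a complete orbit in its limit set. Hence, by compactness of $SN$, there is $T>0$ such that
\[
M:=\frac1T\int_0^T\dot Q^2\circ G_t\,dt>0\quad\text{on }SN.
\]
The smooth function $S=\int_0^T(1-t/T)\,\dot Q^2\circ G_t\,dt$ satisfies $\dot S=M-\dot Q^2$. Choose $\alpha\in\R$ with $\alpha B>0$ and $|\alpha\dot Q|\le\frac12$. Let $\nu=2n-2$ and, for small $\delta>0$, define
\[
g=\frac BA(Q-\alpha S),\qquad d=\delta(1+\alpha\dot Q)^{1/\nu},\qquad c(p,F)=|F|\Big(1+\delta^\nu g\big(p,\tfrac F{|F|}\big)\Big)\quad(F\in T_pN),
\]
with $c(p,0)=0$. Extend $c$ by $c(p,F)=c(p,P(p)F)$. Property (a) holds for small $\delta$. Indeed, convexity is automatic if $k=1$, and for $k\ge2$ it follows because the Hessian of $|F|$ is positive definite on $F^\perp$.

By \eqref{tau} and \eqref{hprop},
\begin{align*}
\CC(p,de)&=\int|\tau|+\delta^\nu d\int\varphi(x)\,g\big(G_{dh(x)}(p,e)\big)\,dx+O(\delta^{\nu+3})\\
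&=d-Bd^{\nu+2}\dot Q+\delta^\nu\big(dg+Ad^2\dot g\big)+O(\delta^{\nu+3}).
\end{align*}
Since $c(p,de)=d+\delta^\nu dg$, we conclude that
\[
\CC(p,de)-c(p,de)=d^2\delta^\nu\big(A\dot g-B(1+\alpha\dot Q)\dot Q\big)+O(\delta^{\nu+3})=-\alpha BM\,d^2\delta^\nu+O(\delta^{\nu+3}).
\]
For a small fixed $\delta$, the right-hand side is at most a negative constant on $SN$. This gives \eqref{contract}. \qed

\section{Approximate flows and the energy inequality}

In this section, $N$ is an arbitrary closed submanifold. We construct maps whose residual is small in $L^1(\R^m)$ at almost every time. The iteration will also require continuity in time, in the following sense.

\begin{definition}
An $N$-valued map $v$ in the energy class, defined for $t\in[0,T]$ or $t\in[0,\infty)$, is an {\em approximate flow} if $f[v]\in L^\infty_tL^1_x$ and there is an open set $I$ of positive times, of full measure, on which $v(t)$ is continuous in the $H^s$-distance and $f[v](t)$ is continuous in $L^1(\R^m)$. We call $I$ a {\em good set} for $v$.
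\end{definition}

We will often use that a bounded sequence in $H^s$ that tends to zero in $L^2$ tends weakly to zero in $H^s$. Fix $0<r<\delta_N/8$ so small that
\begin{equation}\label{rsmall}
|(\mathrm{Id}-P(y))(y-p)|\le r/10\quad\text{whenever }y,p\in N,\ |y-p|\le2r.
\end{equation}
We first run the flow for a short time inside an obstacle that keeps it uniformly close to $u_0$. The force exerted by the obstacle is estimated as in the inequality of Lewy-Stampacchia \cite{LS}.

\begin{lemma}\label{guide}
For $u_0\in\HH(N)$ and $\sigma>0$, there are $T>0$ and an $N$-valued map $v$ in the energy class on $[0,T]$, with $v(0)=u_0$, such that for all $t\in[0,T]$,
\[
\|v(t)-u_0\|_{L^\infty}\le2r,\qquad\|v(t)-u_0\|_{H^s}\le\sigma,\qquad\F_v(t)\le E(u_0),
\]
and for all $\phi\in C_0^\infty(\R^m\times[0,T],\R^\ell)$,
\begin{equation}\label{guideforce}
\Big|\iint\big(\partial_tv-R(u_0)\big)\cdot\phi\,dxdt+\int\E(v,\phi)\,dt\Big|\le\sigma\int_0^T\|\phi(t)\|_{L^\infty}\,dt.
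\end{equation}
\end{lemma}
\pf By Lemma \ref{static}, there is $a\in\HH$ with $|a-u_0|\le r/2$ and $La\in L^1$. Let $W\ge0$ be a smooth function of $\mathrm{dist}^2(y,N)$ that vanishes exactly on $N$ and is constant where $\mathrm{dist}(y,N)\ge\delta_N/2$. Then $D\Pi\,\nabla W\equiv0$. Set
\[
\psi(a,y)=|\Pi(y)-a|^2-r^2,\qquad V(a,y)=W(y)+\tfrac12\psi(a,y)_+^2.
\]
The map $\nabla_yV(a(x),y)$ is bounded, Lipschitz in $y$, and zero at $y=u_0(x)$. For $j\ge1$, let $v_j$ solve
\[
(\partial_t+L)v_j=-j\nabla_yV(a,v_j),\qquad v_j(0)=u_0.
\]
This is the gradient flow in $u_0+L^2$ of a convex functional plus a $C^{1,1}$ functional. So $v_j$ exists \cite{Brezis}, is bounded on bounded time intervals, and satisfies
\[
\F_{v_j}(t)+j\int V(a,v_j(t))=E(u_0).
\]
Let $T\le1$. Below, $C$ and $\eta(T)$ are independent of $j$, and $\eta(T)$ denotes quantities that tend to zero as $T\to0$. For $t\le T$ we have $\|v_j(t)-u_0\|_{L^2}^2\le TE(u_0)$, and hence
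\begin{equation}\label{close}
\tfrac12[v_j(t)-u_0]^2+j\int V(a,v_j(t))\le-\E\big(u_0,v_j(t)-u_0\big)\le\eta(T).
\end{equation}

Put $\psi_j=\psi(a,v_j)$, $b_j=\nabla_y\psi(a,v_j)$ and $\Omega_j(t)=\{\psi_j(t)>0\}$. On $\Omega_j(t)$ we have $|\Pi(v_j)-u_0|\ge r/2$, so $|\Omega_j(t)|\le CT$. Since $\nabla_y\psi\cdot\nabla W=0$, the chain rule gives
\[
(\partial_t+L)\psi_j+j(\psi_j)_+|b_j|^2=H_j,\qquad|H_j|\le C\big(|La|+\Gamma(a)+\Gamma(u_0)+\Gamma(v_j-u_0)\big).
\]
By \eqref{close}, $\int_{\Omega_j(t)}|H_j|\le\eta(T)$. Test the equation on $(t_1,t_2)\subset(0,T)$ with $\min\{(\psi_j)_+/\delta,1\}$. This is a bounded function in $L^\infty_tH^s_x$, so it is admissible by a cut-off argument. Its pairing with $L\psi_j$ is nonnegative. Letting $\delta\to0$, we find
\[
j\int_{t_1}^{t_2}\!\!\int(\psi_j)_+|b_j|^2\le\int(\psi_j)_+(t_1)+(t_2-t_1)\eta(T)\le Cj^{-1/2}+(t_2-t_1)\eta(T).
\]

Suppose that $\mathrm{dist}(a,N)\le r/2$, $\psi(a,y)\ge0$ and $V(a,y)=0$. Then $y\in N$ and $|y-a|=r$. By \eqref{rsmall}, the normal part of $y-a$ has length at most $3r/5$, so $|\nabla_y\psi|=2|P(y)(y-a)|\ge8r/5$. By compactness, $V(a,v_j)$ is therefore bounded below by a positive constant on $\{\psi_j>0,\ |b_j|\le r\}$. Consequently
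\[
j(\psi_j)_+|b_j|\le r^{-1}j(\psi_j)_+|b_j|^2+CjV(a,v_j).
\]
Using the chain rule once more, we have
\[
(\partial_t+L)\Pi(v_j)-R(u_0)=-j(\psi_j)_+D\Pi(v_j)b_j+R(v_j)-R(u_0).
\]
By the preceding estimates and \eqref{Rcont}, the norm of the right-hand side in $L^1(\R^m\times(t_1,t_2))$ is at most $Cj^{-1/2}+(t_2-t_1)\eta(T)$.

A subsequence of $v_j$ converges in $C([0,T],L^2_{\rm loc})$ to a map $v$ with $V(a,v)=0$, that is, $v\in N$ and $|v-a|\le r$. The energy bounds pass to the limit by lower semicontinuity. To get \eqref{guideforce} with $\eta(T)$ in place of $\sigma$, apply the last bound on the intervals of a partition of $[0,T]$, let $j\to\infty$, and refine the partition. Finally, take $T$ small. \qed

Since $v$ stays uniformly close to $u_0$, we can regularize it without leaving the tubular neighborhood of $N$.

\begin{lemma}\label{local}
For $u_0\in\HH(N)$ and $\sigma>0$, there are $T\in(0,\frac12]$ and an approximate flow $\tilde v$ on $[0,T]$ such that $\tilde v-u_0\in C([0,T],H^s)$, $f[\tilde v]\in C([0,T],L^1)$, $\tilde v(0)=u_0$, $f[\tilde v](0)=0$, and
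\[
\sup_t\|f[\tilde v](t)\|_{L^1}\le\sigma,\qquad\sup_t\F_{\tilde v}(t)\le E(u_0)+\sigma,\qquad\F_{\tilde v}(T)\le E(u_0)+\sigma T.
\]
\end{lemma}
\pf Let $a$ be given by Lemma \ref{static} with $|a-u_0|\le r$. Put $g_0=R(u_0)-La\in L^1$, and let $g(t)=g_0\min\{1,t^{-1/4}/|g_0|\}$. Then $g\in C([0,1],L^1)\cap L^2(\R^m\times(0,1))$ and $g(0)=g_0$. Define
\[
b(t)=a+e^{-tL}(u_0-a)+\int_0^te^{-(t-t')L}g(t')\,dt'.
\]
By Plancherel's theorem, $b-u_0\in C([0,1],H^s)\cap H^1((0,1),L^2)$. Moreover,
\[
b(0)=u_0,\qquad|b(t)-u_0|\le2r+\tfrac43t^{3/4},\qquad(\partial_t+L)b=R(u_0)+g(t)-g_0.
\]
Let $v$ be given by Lemma \ref{guide} with a parameter $\sigma'>0$. Restrict it to an interval $[0,T_0]$, $T_0\le\frac12$, on which $|b-u_0|\le3r$, $\|b-u_0\|_{H^s}\le\sigma'$ and $\|g-g_0\|_{L^1}\le\sigma'$.

Extend $\zeta=v-b$ by zero for $t<0$. Since $\zeta(0)=0$, \eqref{guideforce} shows that $(\partial_t+L)\zeta$ is a measure on $\R^m\times(-\infty,T_0)$ whose mass in any slab $\R^m\times(t_1,t_2)$ is at most $2\sigma'(t_2-t_1)$. Let $\zeta_\delta$ be the convolution of $\zeta$ with a space-time mollifier supported in $B_\delta\times(0,\delta)$, and set $w=b+\zeta_\delta$. On $[0,T_0]$ we then have
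\[
|w-u_0|\le8r,\qquad\|w-u_0\|_{H^s}\le3\sigma',\qquad\|(\partial_t+L)w-R(u_0)\|_{L^1}\le3\sigma'.
\]
The last two differences are continuous in time, in $H^s$ and $L^1$ respectively, and vanish at $t=0$. The map $\tilde v=\Pi(w)$ has values in $N$, and
\[
f[\tilde v]=D\Pi(w)(\partial_t+L)w+R(w)-R(\Pi(w)).
\]
Recall that $D\Pi(u_0)R(u_0)=0$. Lemma \ref{chainlem} now gives the stated continuity and $f[\tilde v](0)=0$. It also shows that for small $\sigma'$, independently of $\delta$,
\[
\|f[\tilde v](t)\|_{L^1}\le\sigma,\qquad|E(\tilde v(t))-E(u_0)|\le\sigma/4,\qquad0\le t\le T_0.
\]
As $\delta\to0$, $w-v$ tends to zero in $H^1((0,T_0),L^2)\cap L^2((0,T_0),H^s)$. Hence $\partial_t\tilde v\to\partial_tv$ in $L^2$ and, along a subsequence, $\tilde v(T)-v(T)\to0$ in $H^s$ for some $T\in(0,T_0)$. For a small $\delta$ in this subsequence, $\F_{\tilde v}(T)\le E(u_0)+\sigma T$. For $t\le T$ it follows that $\F_{\tilde v}(t)\le\F_{\tilde v}(T)+\sigma/2\le E(u_0)+\sigma$. \qed

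There is no lower bound for $T$ in Lemma \ref{local}. However, the energy error at time $T$ is proportional to $T$, and this suffices for continuation.

\begin{proposition}\label{global}
For $u_0\in\HH(N)$ and $\sigma>0$, there is an approximate flow $v$ on $[0,\infty)$ with $v(0)=u_0$ and
\begin{equation}\label{globalbounds}
\|f[v]\|_{L^\infty_tL^1_x}\le\sigma,\qquad\sup_t\F_v(t)\le E(u_0)+2\sigma.
\end{equation}
It has a good set that contains an interval $(0,T_1)$, and $\|v(t)-u_0\|_{H^s}+\|f[v](t)\|_{L^1}\to0$ as $t\to0$.
\end{proposition}
\pf Fix a flow on $[0,T_1]$ given by Lemma \ref{local} with parameter $\sigma/2$. Consider its extensions to approximate flows with final time $T\in[T_1,\infty]$ that satisfy \eqref{globalbounds} and, if $T<\infty$,
\begin{equation}\label{endpoint}
\F_v(T)\le E(u_0)+\sigma(1-e^{-T}).
\end{equation}
The initial flow belongs to this family, since $t/2\le1-e^{-t}$ on $[0,1]$. Order the family by extension.

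A chain without a largest element has a cofinal sequence with final times $T_j\uparrow T$. The union of the good sets is open and has full measure in $(0,T)$. If $T<\infty$, then $v(t)-u_0$ has an $L^2$-limit as $t\uparrow T$, because $\partial_tv\in L^2$. Inequality \eqref{endpoint} passes to this limit by lower semicontinuity. Thus every chain has an upper bound, and Zorn's lemma gives a maximal element.

If its final time $T$ were finite, we could attach the flow of Lemma \ref{local} with initial map $v(T)$ and parameter $\sigma e^{-T}/2$. This preserves \eqref{globalbounds} and \eqref{endpoint}, contrary to maximality. \qed

\section{Decay of the residual under concentrated perturbations}

In this section, $N$ has a contracting cost $c$, and $v$ is an approximate flow on $[0,\infty)$ with good set $I$.

We arrange the bumps on a lattice. Fix $\mu>0$. For small $\lambda>0$, define $\rho$ by $\rho^{m-2s}=\mu\lambda^m$, so that $\rho/\lambda\to0$ as $\lambda\to0$. Let $Y=[-\lambda/2,\lambda/2)^m$. The periodic function
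\[
\varphi_\lambda(x)=\sum_{z\in\lambda\mathbb Z^m}\rho^{-2s}\varphi\Big(\frac{x-z}\rho\Big)
\]
has mean $\mu$. Let $\theta_\lambda$ be the smooth periodic solution, with mean zero, of
\begin{equation}\label{theta}
L\theta_\lambda=\varphi_\lambda-\mu.
\end{equation}
Its properties are collected in Lemma \ref{periodic}. In particular, $\theta_\lambda$ is uniformly bounded and tends to zero in $L^1_{\rm loc}$. Hence
\begin{equation}\label{null}
\int|\theta_\lambda||g|\to0\quad\text{uniformly for $g$ in a compact subset of }L^1(\R^m).
\end{equation}

\begin{lemma}\label{insert}
Let $\xi\in C_0^\infty(\R^m\times I,\R^\ell)$ with $|\xi|\le1$, and let $F\in C(I,L^1(\R^m,\R^\ell))$. Then
\[
v_\lambda(x,t)=\gamma_{v(x,t),\xi(x,t)}\big(\theta_\lambda(x)\big)
\]
is an approximate flow with good set $I$. As $\lambda\to0$, we have $\partial_t(v_\lambda-v)\to0$ in $L^2_{x,t}$ and, uniformly in $t\in I$,
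\begin{gather}
\|v_\lambda-v\|_{L^2}=o(1),\qquad[v_\lambda-v]^2\le A\mu\int|\xi|^2+o(1),\label{ins1}\\
\int c\big(v_\lambda,f[v_\lambda]-F\big)\le\int c\big(v,f[v]-F-\mu\xi\big)+\mu\int\CC(v,\xi)+o(1).\label{ins2}
\end{gather}
\end{lemma}
\pf Let $\xi$ be supported in $D\times I_0$, where $D$ is a ball and $I_0\subset I$ is compact. Only times $t\in I_0$ matter. Write $V=(v,\xi)$, $\theta=\theta_\lambda$ and $v_\lambda=v+\Psi(V,\theta)$, where
\[
\Psi(p,\xi,\theta)=\chi_0(p)\big(\gamma_{\Pi(p),\xi}(\theta)-\Pi(p)\big)
\]
and $\chi_0$ is a cut-off function in the tubular neighborhood, equal to one near $N$. The map $\Psi$ is smooth and vanishes if $\theta=0$ or $\xi=0$. So $|\Psi|+|D_V\Psi|+|D_V^2\Psi|\le C|\theta|$ on bounded sets. Multiplying $\theta$ by a cut-off function equal to one on $D$ does not change $v_\lambda$. Hence Lemma \ref{chainlem} shows that $v_\lambda$ is an approximate flow with good set $I$.

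For $t\in I_0$, the maps $V(t)$ form a compact set for the $H^s$-distance, while $\Gamma(V(t))$ and $(\partial_t+L)V(t)$ form compact sets in $L^1$. This makes all the limits below uniform in $t$. We write $V_x=V(x,t)$, and similarly for $\theta$ and $\xi$.

\medskip
\noindent{\it Step 1}. The energy. We have $|v_\lambda-v|\le|\theta||\xi|$ and $|\partial_t(v_\lambda-v)|\le C|\theta||\partial_tV|$, which give the two $L^2$-limits. Also
\[
|\Psi(V_x,\theta_x)-\Psi(V_y,\theta_y)|\le|\xi_x||\theta_x-\theta_y|+C|\theta_y||V_x-V_y|.
\]
By \eqref{null}, the last term tends to zero in $L^2(K\,dxdy)$. By Lemma \ref{periodic}(ii), $\frac12\int|\xi|^2\Gamma(\theta)\to A\mu\int|\xi|^2$. This proves \eqref{ins1}.

\medskip
\noindent{\it Step 2}. The equation. Let $\gamma_x=\gamma_{v(x,t),\xi(x,t)}$. The integrands of $R_\Psi(V,\theta)(x)$ and $R_{\gamma_x}(\theta)(x)$ differ by $K(x-y)$ times
\[
\Psi(V_x,\theta_y)-\Psi(V_y,\theta_y)-D_V\Psi(V_x,\theta_x)(V_x-V_y).
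\]
This expression vanishes if $x,y\notin D$. It is always bounded by
\[
C|\theta_y||V_x-V_y|^2+C|\theta_x-\theta_y||V_x-V_y|.
\]
By \eqref{null} and Lemma \ref{periodic}(iv), its contribution tends to zero in $L^1(\R^m)$. By \eqref{null}, so do $D_V\Psi(V,\theta)(\partial_t+L)V$ and $\gamma_x'(\theta)-P(v)\xi$. Thus \eqref{chain} and \eqref{theta} give
\[
(\partial_t+L)v_\lambda=(\partial_t+L)v-\mu P(v)\xi+H_\lambda+o(1)\quad\text{in }L^1(\R^m),
\]
where $H_\lambda(x)=\gamma_x'(\theta_x)\varphi_\lambda(x)+R_{\gamma_x}(\theta)(x)$ is supported in $D$. The function $c(p,\cdot)$ is subadditive and ignores normal components. Using also its Lipschitz dependence on $p$ and \eqref{null}, we obtain
\[
\int c\big(v_\lambda,f[v_\lambda]-F\big)\le\int c\big(v,f[v]-F-\mu\xi\big)+\int c(v_\lambda,H_\lambda)+o(1).
\]

\noindent{\it Step 3}. The cost of the bumps. By Lemma \ref{periodic}(i) and (iii),
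\[
\int c(v_\lambda,H_\lambda)=\sum_z\int_{z+Y}\rho^{-2s}\,\mathfrak c\Big(V_x,\frac{x-z}\rho\Big)dx+o(1),
\]
where the sum runs over the lattice cubes that meet $D$. By \eqref{clip} and Lemma \ref{periodic}(iv), we may replace $V_x$ by $V_{x'}$ and average over $x'\in z+Y$, at the price of an error $o(1)$. For fixed $x'$, the integral in $x$ is at most $\rho^{m-2s}\CC(V_{x'})=\mu\lambda^m\CC(V_{x'})$. Hence the sum is at most $\mu\int\CC(v,\xi)+o(1)$, and \eqref{ins2} follows. \qed

Set
\[
\J_v(t)=\int c\big(v(t),f[v](t)\big)\,dx,\qquad\text{so that}\quad\tfrac12\|f[v](t)\|_{L^1}\le\J_v(t)\le2\|f[v](t)\|_{L^1}.
\]
Inequality \eqref{contract} requires bumps of a prescribed height. We therefore cut the residual into thin layers and remove one layer at a time.

\begin{lemma}\label{decay}
Let $\chi:I\to[0,1]$ be continuous with compact support, and let $\sigma>0$. There is an approximate flow $w$ with good set $I$, equal to $v$ for $t$ outside a compact subset of $I$, such that $\|\partial_t(w-v)\|_{L^2_{x,t}}\le\sigma$ and, on $I$,
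\[
\J_w\le(1-\kappa\chi)\J_v+\sigma,\qquad[w-v]^2\le2A\chi\J_v+\sigma,\qquad E(w)\le E(v)+A\chi\J_v+\sigma.
\]
\end{lemma}
\pf Put $F=\chi f[v]$. Where $F\ne0$, let $e=F/|F|$ and $d=d(v,e)$. For $\mu>0$ and $j\ge1$, define
\[
X_j=\min\Big\{1,\Big(\frac{|F|}{\mu d}-j+1\Big)_+\Big\}\,de,
\]
and $X_j=0$ where $F=0$. This is a continuous function of $(v,F)\in TN$, and $|X_j|\le\min\{1,|F|/\mu\}$. Hence $X_j\in C(I,L^1)$, with compact support in time. Also $\mu\sum_{j\le J}X_j=\min\{|F|,J\mu d\}e$. At each point, all but at most one of the $X_j$ equal $0$ or $de$. So \eqref{contract} and \eqref{clip} give
\[
\mu\sum_{j\le J}\CC(v,X_j)\le(1-\kappa)c(v,F)+C\min\{\mu,|F|\}.
\]
Let $\sigma'>0$. The functions $F(t)$ form a compact set in $L^1$. Choose first $\mu$ small, then $J$ large, and then $\xi_j\in C_0^\infty(\R^m\times I,\R^\ell)$ with $|\xi_j|\le1$ and $\sup_t\|\xi_j-X_j\|_{L^1}$ small. With $F_j=\mu\sum_{j<i\le J}\xi_i$, we can arrange in this way that, on $I$,
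\begin{gather*}
\int c\big(v,f[v]-F_0\big)\le(1-\chi)\J_v+\sigma',\qquad\mu\sum_{j\le J}\int|\xi_j|^2\le2\chi\J_v+\sigma',\\
\mu\sum_{j\le J}\int\CC(v,\xi_j)\le(1-\kappa)\chi\J_v+\sigma'.
\end{gather*}

Let $v_0=v$. For $j=1,\dots,J$, obtain $v_j$ from $v_{j-1}$ by Lemma \ref{insert}, with the data $\xi_j,F_j$ and a small period $\lambda_j$. As $\lambda_j\to0$, the difference $v_j-v_{j-1}$ stays bounded in $H^s$ and tends to zero in $L^2$, uniformly in time. Its $\E$-products with $v$ and $v_{j-1}$ therefore tend to zero uniformly in time. Choosing $\lambda_1,\dots,\lambda_J$ successively small, we obtain $\|\partial_t(v_j-v_{j-1})\|_{L^2_{x,t}}\le\sigma'/J$ and
\begin{gather*}
\max\big\{[v_j-v]^2-[v_{j-1}-v]^2,\ [v_j]^2-[v_{j-1}]^2\big\}\le A\mu\int|\xi_j|^2+\frac{\sigma'}J,\\
\int c\big(v_j,f[v_j]-F_j\big)\le\int c\big(v_{j-1},f[v_{j-1}]-F_{j-1}\big)+\mu\int\CC(v,\xi_j)+\frac{\sigma'}J.
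\end{gather*}
In the last line we replaced $\CC(v_{j-1},\xi_j)$ by $\CC(v,\xi_j)$, using \eqref{clip} and the smallness of $\|v_{j-1}-v\|_{L^2}$. Sum over $j$ and note that $F_J=0$. For small $\sigma'$, the map $w=v_J$ has the required properties. \qed

\section{Proof of Theorems \ref{main} and \ref{curves}: Global existence}

Iterating Lemma \ref{decay}, we find an exact solution near every approximate flow.

\begin{theorem}\label{hprinciple}
Suppose that $N$ has a contracting cost. Let $v$ be an approximate flow on $[0,\infty)$ with good set $I$, and let $\sigma>0$. There is a global weak solution $u$ with $u(0)=v(0)$, $f[u]=0$, $\|\partial_t(u-v)\|_{L^2_{x,t}}\le\sigma$, and
\begin{equation}\label{hp}
E(u(t))\le E(v(t))+\frac{2A}\kappa\|f[v](t)\|_{L^1}+\eta(t),\qquad\forall t\in I,
\end{equation}
where $0\le\eta\le\sigma$ and $\eta(t)\to0$ as $t\to0$.
\end{theorem}
\pf Let $\Lambda=A/\kappa$ and $\sigma_q=2^{-q}\sigma/(1+\Lambda)$ for $q\ge1$. Choose cut-off functions $\chi_q$ on $I$ that are eventually equal to one on each compact subset of $I$. Let $w_0=v$, and obtain $w_q$ from $w_{q-1}$ by Lemma \ref{decay} with $\chi_q,\sigma_q$. Then $w_q=w_{q-1}$ outside a compact set $I_q\subset I$, and
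\[
E(w_q)+\Lambda\J_{w_q}\le E(w_{q-1})+\Lambda\J_{w_{q-1}}+2^{-q}\sigma\mathbf 1_{I_q}.
\]
With $\eta=\sigma\sum_q2^{-q}\mathbf 1_{I_q}$, we get
\begin{equation}\label{invariant}
E(w_q)+\Lambda\J_{w_q}\le E(v)+\Lambda\J_v+\eta\quad\text{on }I.
\end{equation}
The derivatives $\partial_tw_q$ form a Cauchy sequence in $L^2_{x,t}$, and $w_q(0)=v(0)$. Hence there is an $N$-valued map $u$ such that $w_q-u\to0$ in $L^2(\R^m)$, locally uniformly in time, and $\|\partial_t(u-v)\|_{L^2_{x,t}}\le\sigma$.

On a compact subset of $I$, we have $\J_{w_q}\le(1-\kappa)\J_{w_{q-1}}+\sigma_q$ for large $q$. Thus $\J_{w_q}$ and $[w_q-w_{q-1}]$ decay geometrically there. For every $t\in I$, it follows that $w_q(t)-u(t)\to0$ in $H^s$ and $f[w_q](t)\to0$ in $L^1$. By \eqref{Rcont}, $R(w_q(t))\to R(u(t))$ in $L^1$. Since $I$ has full measure, \eqref{invariant} and dominated convergence give $f[u]=0$ on $\R^m\times(0,\infty)$. Finally, \eqref{invariant} implies \eqref{hp}. By lower semicontinuity, $E(u(t))$ is then bounded for all $t$. \qed

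\noindent{\bf Proof of Theorem \ref{main}.} By Proposition \ref{cost}, $N$ has a contracting cost. This is the only use of \eqref{G}. Let $v$ be given by Proposition \ref{global} with parameter $\sigma\le1$, and let $u$ be given by Theorem \ref{hprinciple} with any parameter $\sigma'\le\sigma$. For $t\in I$,
\[
\F_u(t)\le\F_v(t)+\Big(\frac{2A}\kappa+2+2\|\partial_tv\|_{L^2_{x,t}}\Big)\sigma\le E(u_0)+C\sigma,
\]
with $C$ independent of $\sigma$. This extends to all $t$ by lower semicontinuity. By \eqref{hp}, $\limsup_{t\to0}E(u(t))\le E(u_0)$. Since $u(t)-u_0\to0$ in $L^2$,
\[
[u(t)-u_0]^2=2E(u(t))-2E(u_0)-2\E\big(u_0,u(t)-u_0\big)\to0.
\]
Taking $\sigma$ so small that $C\sigma\le\ve/2$ proves \eqref{energy}.

To obtain infinitely many solutions, choose $\xi\in C_0^\infty(\R^m\times I,\R^\ell)$ with $P(v)\xi\not\equiv0$, and put $v^\alpha=\Pi(v+\alpha\xi)$. By Lemma \ref{chainlem}, these are approximate flows for small $\alpha$. They agree with $v$ near $t=0$ and satisfy \eqref{globalbounds} up to errors that vanish as $\alpha\to0$. Letting $\sigma'\to0$ above, we see that each $v^\alpha$ with small $\alpha$ is a limit in $L^2_{\rm loc}$ of solutions satisfying \eqref{energy}. Infinitely many of the $v^\alpha$ are distinct, so this set of solutions is infinite. \qed

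\noindent{\bf Proof of Theorem \ref{curves}.} Let $\gamma$ be a parametrization of $N$ by arc length. If some $|\gamma^{(n)}|$ is not constant, apply Proposition \ref{cost} with the least such $n$. Then $N$ has a contracting cost, and the preceding proof applies.

Otherwise, all the products $\gamma^{(a)}\cdot\gamma^{(b)}$ with $a,b\ge1$ are constant, as in the proof of Lemma \ref{expansion}. A linear relation among $\gamma',\dots,\gamma^{(\ell+1)}$ at one point then holds at every point, so $\gamma$ is real analytic. By Taylor expansion, $|\gamma(t+z)-\gamma(t)|^2$ is independent of $t$. Hence the unit tangent field $Z$ satisfies $(Z(p)-Z(p'))\cdot(p-p')=0$ for all $p,p'\in N$.

We can now use the conservation law argument of \cite{Chen,SSW}. Let $v_j$ be given by Proposition \ref{global} with $\sigma=1/j$. A subsequence converges in $L^2_{\rm loc}(\R^m)$, locally uniformly in time, to an $N$-valued map $u$ with $u(0)=u_0$ and $\F_u\le E(u_0)$. This gives \eqref{energy} as before. Test the equation of $v_j$ with $\phi Z(v_j)$, where $\phi\in C_0^\infty(\R^m\times(0,\infty))$. The second integral in \eqref{split} vanishes. The remaining terms on the left are products of a weakly and a strongly convergent sequence in $L^2$, and the residual tends to zero. Thus
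\[
\iint\partial_tu\cdot Z(u)\phi+\frac12\iiint\big(u(x)-u(y)\big)\cdot Z(u(y))\big(\phi(x)-\phi(y)\big)K(x-y)\,dxdydt=0.
\]
By density, this holds for all compactly supported $\phi\in L^2_tH^s_x$. Every test field in Definition \ref{weak} has the form $\phi Z(u)$ for such a $\phi$. Hence $u$ is a weak solution. \qed

After an arbitrarily short time, the energy can be kept at or below its initial value.

\begin{corollary}\label{late}
In the setting of Theorem \ref{main}, there is a global weak solution that satisfies \eqref{energy} and
\[
E(u(t))+(1-\ve)\int_0^t\!\!\int|\partial_tu|^2\le E(u_0),\qquad\forall t\ge\ve.
\]
\end{corollary}
\pf If $Lu_0=R(u_0)$, take $u\equiv u_0$. Otherwise, let $u^j$ be solutions constructed above, with $\F_{u^j}\le E(u_0)+1/j$, and set $D_j=\int_0^\ve\int|\partial_tu^j|^2$. Suppose that $D_j\to0$ along a subsequence. Then $u^j(t)-u_0\to0$ uniformly on $[0,\ve]$, first in $L^2$ and then, by the energy bound, in $H^s$. This forces $Lu_0=R(u_0)$, a contradiction. Hence $1/j\le\min\{\ve,\ve D_j\}$ for large $j$, and we take $u=u^j$. \qed

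\section{Proof of Theorem \ref{generic}: Generic targets}

The density statements follow from a count of dimensions. Let $\iota_\alpha$ be a smooth family of embeddings of $N$, where $\alpha$ ranges over an open ball $\mathcal A$ in a finite-dimensional space. For $(p,e)\in SN$, let $\gamma$ be the unit speed geodesic of $\iota_\alpha(N)$ with the corresponding initial point and direction. Put $q(t)=|\gamma''(t)|^2$ and
\[
\Xi(\alpha,p,e)=\big(q'(0),\dots,q^{(2k)}(0)\big)\in\R^{2k}.
\]
A compact set contains no straight line. So a geodesic of constant curvature gives a zero of $\Xi$ in the open set $\mathcal O=\{q(0)>0\}\subset\mathcal A\times SN$. Suppose that at each point of $\mathcal O$, and for each $1\le j\le2k$, some first variation of $\alpha$ changes $q$ by
\begin{equation}\label{variation}
a_jt^j+O(t^{j+1}),\qquad a_j\ne0.
\end{equation}
Then $\Xi$ is a submersion on $\mathcal O$. Since $\dim SN=2k-1$, its zero set in $\mathcal O$ has dimension $\dim\mathcal A-1$, and projects to a null set in $\mathcal A$. Hence $\iota_\alpha$ satisfies \eqref{G} for almost every $\alpha$.

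\medskip
\noindent{\it Proof of (i)}. If embeddings converge smoothly, any geodesics of constant curvature on them subconverge to such a geodesic on the limit. So \eqref{G} is open. For density, let $\iota_\alpha=\iota+\alpha\circ\iota$, where $\alpha:\R^\ell\to\R^\ell$ is a small polynomial map of degree at most $2k+2$. Fix a point of $\mathcal O$. Let $y$ be an affine function of $\iota$ such that $y=t+O(t^2)$ along $\gamma$. The vector $\mathbf n=\gamma''(0)$ is nonzero and normal to $\iota_\alpha(N)$ at $p$. Consider the variation $y^{j+2}\mathbf n$. The induced variation of the metric is twice the symmetric product of $d(y^{j+2})$ and $\mathbf n\cdot d\iota_\alpha$, so it vanishes to order $j+2$ at $p$. The variation of the Christoffel symbols vanishes to order $j+1$, and that of the geodesic, in a chart of $N$, is $O(t^{j+3})$. The variation of $\gamma$ in $\R^\ell$ is therefore $t^{j+2}\mathbf n+O(t^{j+3})$. This gives \eqref{variation} with $a_j=2(j+2)(j+1)|\mathbf n|^2$.

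\medskip
\noindent{\it Proof of (ii)}. Let $\iota=(\iota_1,\dots,\iota_\ell)$ be an isometric embedding, and fix a small $\delta>0$. Let $\alpha_1,\dots,\alpha_\ell$ be small polynomials of one variable, of degree at most $2k$. On a fixed compact interval containing $0$ and the ranges of the $\iota_i$, let $z_i$ be the unit speed plane curve with $z_i(0)=0$, $z_i'(0)=(1,0)$ and curvature $\delta\sqrt{1+\alpha_i}$. Then $\iota_\alpha=(z_1\circ\iota_1,\dots,z_\ell\circ\iota_\ell)$ is an isometric embedding into $\R^{2\ell}$, and it tends to $\iota$ as $\delta\to0$. If $(y_1(t),\dots,y_\ell(t))$ is a unit speed geodesic of $\iota(N)$, its image has
\[
q=\sum_i\Big(|y_i''|^2+\delta^2\big(1+\alpha_i(y_i)\big)|y_i'|^4\Big).
\]
Choose $i$ with $y_i'(0)\ne0$, and vary $\alpha_i$ by $(y-y_i(0))^j$. This gives \eqref{variation} with $a_j=\delta^2y_i'(0)^{j+4}$.

\medskip
\noindent{\it Proof of (iii)}. Write $N=\{y:Dy\cdot y=1\}$, where $D$ is diagonal with distinct positive entries $D_i$. A unit speed geodesic satisfies $\gamma''=-bD\gamma$ with $b=D\gamma'\cdot\gamma'/|D\gamma|^2>0$. Differentiation shows that $b|D\gamma|^4$ is constant; this is Joachimsthal's integral. If $|\gamma''|=b|D\gamma|$ is constant too, then so is $b$. Hence $\gamma_i=c_i\cos(\sqrt{bD_i}\,t+\phi_i)$. The frequencies are distinct, so $\sum_iD_i\gamma_i^2$ can be constant only if every $c_i$ is zero. This is impossible. \qed

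\section{Appendix}

We collect here the analytic facts used above, beginning with the chain rule.

\begin{lemma}\label{chainlem}
Let $\Phi$ be a smooth map between Euclidean spaces.
\begin{enumerate}
\item[(i)] Let $U$ be bounded on $\R^m\times(t_1,t_2)$, with $\partial_tU\in L^2_{\rm loc}$, $\Gamma(U)\in L^1_{\rm loc}$ and $(\partial_t+L)U=F\in L^1_{\rm loc}$. This equation can be tested with every bounded, compactly supported $\psi$ with $\int[\psi]^2dt<\infty$, and \eqref{chain} holds in the sense of distributions.
\item[(ii)] For $U,V\in\HH$,
\begin{align}
\|R_\Phi(U)-R_\Phi(V)\|_{L^1}&\le C[U-V]\big([U]+[V]\big)+C\int\min\{1,|U-V|\}\Gamma(V),\label{Rcont}\\
[\Phi(U)-\Phi(V)]^2&\le C[U-V]^2+C\int\min\{1,|U-V|\}\Gamma(V).\nonumber
\end{align}
Here $C$ depends on bounds for the first three derivatives of $\Phi$ on a ball containing the values of $U$ and $V$. In particular, on bounded subsets of $L^\infty$, the maps $U\mapsto\Phi(U)$ and $U\mapsto R_\Phi(U)\in L^1$ are continuous for the $H^s$-distance.
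\end{enumerate}
\end{lemma}
\pf The first assertion of (i) follows by mollifying $\psi$. For $\phi\in C_0^\infty$, we have
\[
\E(\Phi(U),\phi)=\E\big(U,D\Phi(U)^T\phi\big)+\int R_\Phi(U)\cdot\phi.
\]
For the kernel $K\mathbf 1_{\{|z|>\delta\}}$ this is the definition of $R_\Phi$, and dominated convergence lets $\delta\to0$. Testing the equation with $D\Phi(U)^T\phi$ gives \eqref{chain}.

For (ii), write $\Phi(a)-\Phi(b)=B_1(a,b)(a-b)$ and $\Phi(a)-\Phi(b)-D\Phi(a)(a-b)=B_2(a,b)(a-b,a-b)$, where $B_1,B_2$ are bounded and Lipschitz. Subtract the expressions for $U$ and $V$, and use the Cauchy-Schwarz inequality. \qed

Let $\mathcal D^s\subset L^{2m/(m-2s)}$ be the completion of $C_0^\infty(\R^m)$ in the norm $[\,\cdot\,]$. A discontinuous map cannot be approximated uniformly by smooth maps, but the following substitute is available.

\begin{lemma}\label{static}
For $u\in\HH$ and $\eta>0$, there is $a\in\HH$ with $a-u\in\mathcal D^s$, $|a-u|\le\eta$ and $La\in L^1(\R^m)$.
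\end{lemma}
\pf Put $\eta_j=2^{-j-1}\eta$ and $z_0=u$. Given $z_j\in\HH$, let $\phi_j$ minimize $[z_j+\phi]^2$ over the closed convex set $\{\phi\in\mathcal D^s:|\phi|\le\eta_j\}$, and let $b_j=z_j+\phi_j$. Then $[\phi_j]\le2[z_j]$. For $\psi\in C_0^\infty$ with $|\psi|\le\eta_j$, the variational inequality gives
\[
-\E(b_j,\psi)\le\E(b_j,z_j-b_j)\le\tfrac14[z_j]^2.
\]
So $Lb_j$ is a measure of mass at most $[z_j]^2/(4\eta_j)$. Let $\tilde b_j$ be a mollification of $b_j$ such that $z_{j+1}=b_j-\tilde b_j$ satisfies $\|z_{j+1}\|_{H^s}\le\eta_{j+1}$. Then $\sum_j\|L\tilde b_j\|_{L^1}<\infty$, and
\[
\sum_{j\le J}\tilde b_j=u+\sum_{j\le J}\phi_j-z_{J+1}.
\]
The map $a=u+\sum_j\phi_j$ has the required properties. \qed

\begin{lemma}\label{profile}
The function $h=L^{-1}\varphi$ is smooth, positive and bounded, tends to zero at infinity, and satisfies \eqref{hprop}.
\end{lemma}
\pf We have $h=c_0|\cdot|^{2s-m}*\varphi$ with $c_0>0$. Split the convolution with a cut-off function of the region $|y-x|<|x|/2$, and in this region let the derivative fall on $\varphi$. This gives
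\[
0<h(x)\le C(1+|x|)^{2s-m},\qquad|\nabla h(x)|\le C(1+|x|)^{2s-m-1}.
\]
Hence $\Gamma(h)$ is bounded and, for $|x|\ge2$,
\[
\Gamma(h)(x)\le C|x|^{2s-2m}+C|x|^{-m-2s}\int_{|y|<2|x|}h^2.
\]
Since $\beta<m-2s$, we have $h^2\le C(1+|y|)^{2s-m-\beta}$. Since $\beta<2s$, the last integral is at most $C|x|^{2s-\beta}$. Thus $\Gamma(h)\le C\varphi$. Finally, $\varphi\in L^{2m/(m+2s)}$, so $h\in\mathcal D^s$ and $[h]^2=\int h\varphi$. \qed

\begin{lemma}\label{periodic}
Fix $\mu>0$. As $\lambda\to0$, the solution $\theta_\lambda$ of \eqref{theta} has the following properties.
\begin{enumerate}
\item[(i)] $\sup_{x\in Y}|\theta_\lambda(x)-h(x/\rho)|\to0$. In particular, $\theta_\lambda$ is uniformly bounded and tends to zero in $L^1_{\rm loc}$.
\item[(ii)] $\lambda^{-m}\int_Y\Gamma(\theta_\lambda)\to2A\mu$.
\item[(iii)] If $\mathcal G$ is a bounded family of curves in $C^3_{\rm loc}(\R,\R^\ell)$, then
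\[
\lambda^{-m}\int_Y\sup_{\gamma\in\mathcal G}\Big|\gamma'(\theta_\lambda)\varphi_\lambda+R_\gamma(\theta_\lambda)-\rho^{-2s}\big(L(\gamma\circ h)\big)(x/\rho)\Big|\,dx\to0.
\]
\item[(iv)] Let $D$ be a ball, and let $Y(x)$ be the lattice cube containing $x$. Uniformly for $V$ in a subset of $\HH$ that is compact for the $H^s$-distance,
\begin{gather*}
\int_D\int_{\R^m}|\theta_\lambda(x)-\theta_\lambda(y)||V(x)-V(y)|K(x-y)\,dydx\to0,\\
\lambda^{-m}\int_D\int_{Y(x)}\varphi_\lambda(x)|V(x)-V(x')|\,dx'dx\to0.
\end{gather*}
\end{enumerate}
\end{lemma}
\pf (i) The mean zero Green function of $L$ on the torus $\R^m/\lambda\mathbb Z^m$ has the form
\[
\mathsf G(z)=c_0\,\mathrm{dist}(z,\lambda\mathbb Z^m)^{2s-m}+O(\lambda^{2s-m}),
\]
as one sees by writing $L^{-1}$ as a multiple of $\int_0^\infty t^{s-1}e^{t\Delta}\,dt$. We have
\[
\theta_\lambda(x)=\int_{\R^m}\mathsf G(x-y)\rho^{-2s}\varphi(y/\rho)\,dy.
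\]
Outside the balls $B_{\lambda/4}(\lambda j)$, $j\in\mathbb Z^m\setminus\{0\}$, the difference $\mathsf G(z)-c_0|z|^{2s-m}$ is $O(\lambda^{2s-m})$. Its absolute value has integral $O(\lambda^{2s})$ over each of these balls. If $x\in Y$ and $x-y\in B_{\lambda/4}(\lambda j)$, then $|y|\ge\lambda|j|/4$. Therefore, on $Y$,
\[
|\theta_\lambda(x)-h(x/\rho)|\le C\Big(\frac\rho\lambda\Big)^{m-2s}+C\Big(\frac\rho\lambda\Big)^{m-2s+\beta}\sum_{j\ne0}|j|^{-m-\beta}\to0.
\]

(ii) Let $\Omega=\rho^{-1}Y$. These cubes exhaust $\R^m$, so
\begin{equation}\label{tails}
\lambda^{-m}\int_Y\big|\varphi_\lambda-\rho^{-2s}\varphi(x/\rho)\big|\,dx=\mu\int_{\R^m\setminus\Omega}\varphi\to0.
\end{equation}
By periodicity and $\int_Y\theta_\lambda=0$, we have $\int_Y\Gamma(\theta_\lambda)=2\int_Y\theta_\lambda L\theta_\lambda=2\int_Y\theta_\lambda\varphi_\lambda$. Now (ii) follows from (i) and \eqref{tails}.

(iii) Let $h_\lambda(x)=\theta_\lambda(\rho x)$. The functions $\mathbf 1_\Omega(x)(h_\lambda(x)-h_\lambda(y))$ converge pointwise to $h(x)-h(y)$, by (i). Their norms in $L^2(K\,dxdy)$ converge to the norm of the limit, by (ii). Hence they converge strongly. The pointwise estimate behind \eqref{Rcont} is uniform in $\gamma\in\mathcal G$, and so
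\[
\int_\Omega\sup_{\gamma\in\mathcal G}|R_\gamma(h_\lambda)-R_\gamma(h)|\to0.
\]
Scale back, and use (i), \eqref{tails} and $L(\gamma\circ h)=\gamma'(h)\varphi+R_\gamma(h)$.

(iv) Both expressions are seminorms in $V$. We claim that they are at most $C\|V\|_{H^s}$, with $C$ independent of $\lambda$. For the first, this follows from (ii) and the Cauchy-Schwarz inequality. For the second, let $0\le\chi\in C_0^\infty(\R^m)$ be equal to one near $\overline D$. By \eqref{theta} and (ii),
\[
\int\varphi_\lambda\chi|V|=\mu\int\chi|V|+\E(\theta_\lambda,\chi|V|)\le C\|V\|_{H^s},
\]
while the term containing $|V(x')|$ is at most $\mu\int\chi|V|$. This proves the claim.

By compactness, it now suffices to consider one fixed $V$. By the claim, we may replace it by a mollification, which is bounded and Lipschitz. The second expression is then $O(\lambda)$. In the first, the region $|x-y|<\delta$ contributes at most $C\delta^{1-s}$, by (ii). The remaining region contributes $o(1)$ for fixed $\delta$, by (i). This completes the proof. \qed

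\end{document}
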